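\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathcal Q}
\newcommand{\LL}{{\bf L^2}}
\newcommand{\ol}{\overline}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The sharp rate for the continuous Funaki--Spohn model]{The sharp rate of homogenization for the continuous Funaki--Spohn model with gradient dependent noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cardaliaguet, Dirr and Souganidis found the scaling limit of a continuous Funaki--Spohn model with additive noise in a space-time stationary ergodic medium. We extend their theorem to noises that depend on the gradient of the solution, in the whole range of strong stochastic parabolicity. If the medium and the noise have finite range, we prove that the error is $O(\ep^{d/(d+2)})$ in every dimension, for nonlinearities that are only Lipschitz continuous. For $d\geq2$ we show that this is the exact order of the worst error in the class. In particular, the rate $O(\ep)$ of the linear theory fails.
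\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the behavior for small $\ep$ of the stochastic partial differential equation
\begin{equation}\label{FS}
\begin{cases}
\displaystyle du^\ep=\div a\Big(Du^\ep,\frac x\ep,\frac t{\ep^2},\omega_1\Big)dt+\sum_{k\in\Z^d}\sigma_k\Big(Du^\ep,\frac x\ep,\frac t{\ep^2},\omega_1\Big)\cdot dB^{\ep,k}_t&\text{in }\R^d\times(0,\infty),\\
u^\ep(\cdot,0)=u_0&\text{in }\R^d.
\end{cases}
\end{equation}
Here $B^{\ep,k}_t=\ep B^k_{t/\ep^2}$, the $B^k$ are independent Brownian motions, and $\omega_1$ is a space-time stationary ergodic environment independent of them. The coefficients are Lipschitz continuous in the gradient and satisfy, for some $c>0$,
\begin{equation}\label{par}
2(a(p)-a(q))\cdot(p-q)-\sum_k|\sigma_k(p)-\sigma_k(q)|^2\geq c|p-q|^2 .
\end{equation}

Cardaliaguet, Dirr and Souganidis \cite[Theorem 4.1]{CDS} treated the case $\sigma_k=A(x-k)$, with $A$ deterministic, smooth and compactly supported. (Our scaling of the noise is the one fixed by their definition of a solution.) They proved that $u^\ep$ converges, in mean square in a weighted space-time norm, to the solution of
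\begin{equation}\label{hom}
\partial_t\ol u=\div\ol a(D\ol u)\ \text{ in }\R^d\times(0,\infty),\qquad \ol u(\cdot,0)=u_0 .
\end{equation}
Their proof removes the noise by subtracting a solution of the stochastic heat equation. This requires the noise to be additive, and the argument gives no rate.

We prove three results, which are stated precisely in section~\ref{sec.res}. The first is that homogenization holds for \eqref{FS} under \eqref{par}, in every stationary ergodic environment. The second is that, when the environment and the noise have finite range,
\begin{equation}\label{introrate}
\sup_{t\leq T}\ \E\big[\|u^\ep(t)-\ol u(t)\|^2_{\rho}\big]^{1/2}\leq C\ep^{\frac d{d+2}}\qquad\text{for all }d\geq1\text{ and }u_0\in H^1(\R^d).
\end{equation}
Only second moments of $a(0)$ and $\sigma(0)$ are needed. The third is that, for $d\geq2$ and every small $\ep$, some medium with fixed structural constants makes the error at least $c\,\ep^{d/(d+2)}$. That medium varies with $\ep$, so we do not exclude a faster rate for one fixed medium. We also leave open the optimality of the exponent when $d=1$.

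The proofs work directly with the triple formed by the gradient, the flux and the noise coefficient. Stationary triples satisfy an energy identity, which gives correctors by a contraction argument. In the two-scale expansion we keep only the part of the corrector that oscillates below a length $\ell$, and we freeze the slope on cells of the same size. Freezing the slope costs $\ep\ell$, and requires only the Lipschitz dependence of the corrector triple on the slope. The part left out is an average at scale $\ell$, and we show that it has size $\ell^{-d/2}$. Balancing the two errors gives \eqref{introrate}.

The bound on the averages rests on the decay of the difference $w$ of two solutions. With gradient noise, $\|w\|_1$ decreases only in expectation, so Nash's argument does not close for $\E\|w\|_2^2$. It does close for $\E\|w\|_2$, and this suffices once the variance is decomposed in time. For the lower bound we use rare and strong bursts of noise, together with a flux that oscillates in the slope with period of order $\ell^{-d/2}$.

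The lattice model behind \eqref{FS} is that of Funaki and Spohn \cite{FS}. The closest quantitative result is due to Armstrong and Dario \cite{AD}. For the lattice dynamics with additive noise, a deterministic uniformly convex $C^{1,1}$ potential and Dirichlet data, they obtain the rate $\ep^{1/2}$, with a factor $|\log\ep|^{1/2}$ if $d=2$, and with Gaussian tails. Dario \cite{D} treats degenerate potentials. Our problem has no boundary. The exponent in \eqref{introrate} is larger than $1/2$ for $d\geq3$, and there is no logarithm for $d=2$.

For equations without noise, Armstrong, Bordas and Mourrat \cite{ABM} and Geng and Xu \cite{GX} quantify linear parabolic homogenization. Fischer and Neukamm \cite{FN} and Clozeau and Gloria \cite{CG} obtain optimal rates for monotone elliptic equations, using more regularity of the flux than we assume. Stochastic equations in periodic and related deterministic media are studied in \cite{I,RW,GT}.

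Several of our tools come from earlier work. Expansions with piecewise constant slopes appear in \cite{CDS,FN,AD}, and parabolic flux potentials in \cite{GS}. Estimating correctors by a variance inequality and the decay of a response goes back to Naddaf and Spencer \cite{NS} and Gloria and Otto \cite{GO}. The decay argument is adapted from Nash \cite{N}.

\subsection*{Organization of the paper}
Section~\ref{sec.res} contains the assumptions and the theorems. The correctors are built in section~\ref{sec.cor} and homogenization is proved in section~\ref{sec.hom}. Section~\ref{sec.dec} gives the rate and section~\ref{sec.opt} its optimality. The Appendix records the energy estimates that we use.

\subsection*{Notation}
We set $Q_r(x)=x+(-r/2,r/2)^d$ and $Q_r=Q_r(0)$. The norm of $L^q(\R^d)$ is $\|\cdot\|_q$. We fix $T,\theta>0$ and put $\rho(x)=\exp(-\theta(1+|x|^2)^{1/2})$ and $\|u\|_\rho^2=\int u^2\rho$. The heat kernel $\mathsf p(x,t)$ is extended by $0$ for $t\leq0$. The constants in $\lesssim$ depend only on $d$, $T$, $\theta$ and the numbers $\kappa$ and $R_0$ introduced below.

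\subsection*{Terminology}
We say that $w$ \emph{has triple} $Z=(Dw,\xi,g)$ if
\[
dw=\div\xi\,dt+g\cdot dB
\]
in the sense of distributions, $B$ being the family of Brownian motions under consideration. It is understood that $w$ and $Z$ are progressively measurable and, on bounded time intervals, square integrable in all variables against every weight $e^{-c|x|}$ with $c>0$. The same integrability is required of an initial value. For $z=(p,\xi,g)$ we write
\[
\Q(z)=2\xi\cdot p-|g|^2,\qquad |z|^2=|p|^2+|\xi|^2+|g|^2 .
\]

\section{The assumptions and the results}\label{sec.res}

\subsection{The environment}
Let $(\Omega_0,\P_0)$ be the canonical space of independent two-sided Brownian motions $(B^k)_{k\in\Z^d}$ in $\R^n$, with the shifts $B^l_t\circ\tau_{k,s}=B^{l+k}_{t+s}-B^{l+k}_s$. Let $(\Omega_1,\P_1)$ carry a measurable, measure preserving and ergodic action $\tau_{k,s}$ of $\Z^d\times\R$. The product action on $(\Omega,\P)=(\Omega_0\times\Omega_1,\P_0\otimes\P_1)$ is ergodic. Indeed, the time shift on $\Omega_0$ is mixing, so invariant functions depend on $\omega_1$ only.

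Put $\mathsf H=\ell^2(\Z^d;\R^n)$. A scalar or vector field $\psi$, or an $\mathsf H$-valued field $G$, is \emph{stationary} if, for each $(k,s)$ and almost everywhere,
\[
\psi(x+k,t+s,\omega)=\psi(x,t,\tau_{k,s}\omega),\qquad G_{l+k}(x+k,t+s,\omega)=G_l(x,t,\tau_{k,s}\omega).
\]
Then $\E\psi(x,t)$ is periodic in $x$ and independent of $t$. For stationary fields we write
\[
\av\psi=\E\int_0^1\!\!\int_{Q_1}\psi,\qquad\|\psi\|=\av{|\psi|^2}^{1/2},\qquad \psi^\ep(x,t)=\psi(x/\ep,t/\ep^2).
\]

\subsection{The assumptions on the coefficients}
Let $\sigma=(\sigma_k)_k$ and $z(p)=(p,a(p),\sigma(p))$, where the variables $(x,t,\omega_1)$ are omitted. We assume that
\begin{equation}\label{A1}
z(p)\text{ is measurable and stationary for each }p,\quad\text{and}\quad M_0:=\|z(0)\|<\infty,
\end{equation}
and that, for some $\kappa\in(0,1]$ and all values of the variables,
\begin{equation}\label{A2}
\Q(z(p)-z(q))\geq\kappa|z(p)-z(q)|^2 .
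\end{equation}
Condition \eqref{A2} is equivalent to \eqref{par} together with the Lipschitz continuity of $a$ and $\sigma$ in $p$. For the rate we also assume that, for some $R_0\geq1$,
\begin{equation}\label{A3}
\begin{cases}
\sigma_k(p,x,t)=0\text{ if }|x-k|>R_0;\\
\text{there are independent random elements }\eta_{k,j}=\eta\circ\tau_{k,j},\ (k,j)\in\Z^{d+1},\text{ on }\Omega_1\\
\text{such that }z(\cdot,x,t)\text{ is a function of those with }|k-x|+|j-t|\leq R_0 .
\end{cases}
\end{equation}
This covers deterministic periodic coefficients, and local functions of a space-time Poisson process or white noise.

We use the augmented filtration $(\mathcal F_t)$ generated by the increments of $B$ and by the coefficients, both restricted to times before $t$. We denote by $\LL$ the Hilbert space of progressively measurable stationary fields with finite norm. For \eqref{FS} the filtration is $(\mathcal F_{t/\ep^2})$.

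Since $|D\rho|\leq\theta\rho$, the operators in \eqref{FS} are Lipschitz continuous and, up to a multiple of $\|u\|_\rho^2$, monotone and coercive in the Gelfand triple of $H^1_\rho\subset L^2_\rho$. Hence, by \cite{KR} or \cite[Theorem 4.2.4]{LR}, \eqref{FS} has a unique adapted solution in $L^2(\Omega;C([0,T];L^2_\rho)\cap L^2(0,T;H^1_\rho))$. By uniqueness it does not depend on $\theta$.

\subsection{The results}

\begin{thm}\label{thm.hom}
Assume \eqref{A1} and \eqref{A2}. There is a strongly monotone and Lipschitz continuous $\ol a:\R^d\to\R^d$ such that, for every $u_0\in L^2(\R^d)$, the solutions of \eqref{FS} and \eqref{hom} satisfy
\[
\lim_{\ep\to0}\ \sup_{t\leq T}\E\|u^\ep(t)-\ol u(t)\|_\rho^2=0 .
\]
\end{thm}

\begin{thm}\label{thm.rate}
Assume \eqref{A1}, \eqref{A2} and \eqref{A3}. There is $C=C(d,\kappa,R_0,T,\theta)$ such that, for all $u_0\in H^1(\R^d)$ and $\ep\in(0,1]$,
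\[
\sup_{t\leq T}\E\big[\|u^\ep(t)-\ol u(t)\|_\rho^2\big]^{1/2}\leq C\big(M_0+\|Du_0\|_2\big)\,\ep^{\frac d{d+2}} .
\]
\end{thm}

\begin{thm}\label{thm.opt}
Let $d\geq2$. There are $u_0\in C_c^\infty(\R^d)$ and $c,\ep_0>0$ with the following property. For each $\ep<\ep_0$ there is a medium satisfying \eqref{A1}--\eqref{A3} with $\kappa=1/4$, $R_0=d+2$ and $M_0\leq2$, for which
\[
\sup_{t\leq T}\|\E u^\ep(t)-\ol u(t)\|_\rho\geq c\,\ep^{\frac d{d+2}} .
\]
In this medium $a$ is a smooth function of $p$ alone, and $\sigma$ does not depend on $p$.
\end{thm}

Theorem~\ref{thm.hom} is false if $c=0$ in \eqref{par}. Take $n=d$, $a(p)=p$ and $\sigma_k=\sqrt2A(x-k)p$, where $A\in C_c^\infty$ and $\sum_kA(x-k)^2=1$. Then \eqref{FS} is a Stratonovich transport equation, solved by a stochastic flow \cite{K}. For $0\neq u_0\in C_c^\infty$, both $u^\ep$ and $(u^\ep)^2$ solve it. So the variance of $u^\ep(x,t)$ is $e^{t\Delta}(u_0^2)-(e^{t\Delta}u_0)^2$, which is positive and independent of $\ep$.

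\section{The corrector and the effective nonlinearity}\label{sec.cor}

\subsection{Stationary triples}
Let $\mathcal L$ be the closed subspace of $\LL$ formed by the triples $Y=(P,\Xi,G)$, with values in $\R^d\times\R^d\times\mathsf H$, such that, in the sense of distributions,
\begin{equation}\label{L}
\partial_iP_j=\partial_jP_i,\qquad dP=D\div\Xi\,dt+DG\cdot dB .
\end{equation}
We put $\ol Y=(\av P,\av\Xi,0)$.

The translations in $x$ form a strongly continuous unitary group on $\LL$. Hence $\Delta$ is self-adjoint on $\LL$, and $D^je^{s\Delta}$ has norm $\lesssim s^{-j/2}$. As $s\to\infty$, $e^{s\Delta}$ converges strongly to the projection on the fields independent of $x$. For $\ell\geq1$ define
\[
\mathsf K=e^{\ell^2\Delta},\qquad \mathsf M\psi(t)=\ell^{-2}\int_{t-\ell^2}^t\psi(s)\,ds,
\]
and the seminorm
\begin{equation}\label{defE}
\mathcal E_\ell(Y)=\|\mathsf{MK}(P,\Xi)-\av{(P,\Xi)}\|+\|e^{\ell^2\Delta/2}G\|\lesssim\|Y\| .
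\end{equation}
Then
\begin{equation}\label{Eto0}
\lim_{\ell\to\infty}\mathcal E_\ell(Y)=0 .
\end{equation}
For the first term this is the mean ergodic theorem. For the second, note that an $\mathsf H$-valued $G\in\LL$ which is independent of $x$ must vanish, because $\E|G_k|^2$ is then both summable and independent of $k$.

The next lemma writes $Y-\ol Y$ in terms of stationary potentials, up to a remainder of size $\mathcal E_\ell(Y)$. Repeated indices $i,j$ are summed.

\begin{lem}\label{lem.pot}
Let $\ell\geq1$ and $Y\in\mathcal L$. There are fields $\Psi_j$, $S_{ij}=-S_{ji}$, $\gamma_j$ and $R=(R^1,R^2,R^3)$ in $\LL$, depending linearly on $Y$, such that
\begin{equation}\label{pot}
\begin{gathered}
D\div\Psi=P-\av P-R^1,\qquad \div\gamma=G-R^3,\\
d\Psi_j=\big(\Xi_j-\av{\Xi_j}-R^2_j+\partial_iS_{ij}\big)dt+\gamma_j\cdot dB,
\end{gathered}
\end{equation}
and
\begin{equation}\label{potbd}
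\ell^{-2}\|\Psi\|+\ell^{-1}\big(\|D\Psi\|+\|S\|+\|\gamma\|\big)\lesssim\|Y\|,\qquad\|R\|\lesssim\mathcal E_\ell(Y).
\end{equation}
\end{lem}

\begin{proof}
After subtracting $\ol Y$ we may assume that $\ol Y=0$. Let $c_t(s)=1-\ell^{-2}(t-s)$ and
\[
\mathsf J=\int_0^{\ell^2}e^{s\Delta}ds,\qquad \mathsf C\psi(t)=\int_{t-\ell^2}^tc_t(s)\psi(s)\,ds,
\]
so that $-\Delta\mathsf J=I-\mathsf K$ and $\partial_t\mathsf C=I-\mathsf M$. Set
\[
\Psi=-\mathsf JP+\mathsf{CK}\Xi,\qquad S_{ij}=\partial_i\mathsf J\Xi_j-\partial_j\mathsf J\Xi_i,\qquad\gamma=-D\mathsf JG .
\]
The operators $\mathsf J$ and $\mathsf C$ have norm at most $\ell^2$, while $D\mathsf J$ and $\ell^2D\mathsf K$ have norm $\lesssim\ell$. This gives the first bound in \eqref{potbd}. Since $\partial_iS_{ij}=-\Xi_j+\mathsf K\Xi_j-\partial_j\div\mathsf J\Xi$, the last two identities in \eqref{pot} hold with $R^2=\mathsf{MK}\Xi$ and $R^3=\mathsf KG$.

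Integrating the equation for $\mathsf KP$ against $c_t$ gives
\[
D\div\mathsf{CK}\Xi=\mathsf KP-\mathsf{MK}P-N,\qquad N(t)=\int_{t-\ell^2}^tc_t(s)\,D\mathsf KG(s)\cdot dB_s .
\]
As $D\div P=\Delta P$, the first identity holds with $R^1=\mathsf{MK}P+N$. Finally, It\^o's isometry gives $\|N\|\leq\ell\|D\mathsf KG\|\lesssim\|e^{\ell^2\Delta/2}G\|$.
\end{proof}

The following identity extends to equations with noise the orthogonality of gradient and flux proved in \cite[Section 3]{CDS}.

\begin{lem}\label{lem.en}
If $Y\in\mathcal L$, then $\av{\Q(Y)}=2\av\Xi\cdot\av P$.
\end{lem}

\begin{proof}
By \eqref{pot}, the stationary function $\chi=\div\Psi$ has triple $Y-\ol Y-R$. Apply \eqref{ito} to $\chi$, with $\varphi\in C_c^\infty$ such that $\sum_k\varphi(\cdot+k)^2=1$, and take expectations. The quantity $\E\|\chi(t)\varphi\|_2^2$ is constant. The term containing $D\varphi$ is the integral of a periodic function against $D(\varphi^2)$, so it vanishes. Hence $\av{\Q(Y-\ol Y-R)}=0$. Letting $\ell\to\infty$ and using \eqref{Eto0}, we get $\av{\Q(Y-\ol Y)}=0$, which is the claim.
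\end{proof}

\subsection{The existence of the corrector}
We will often use the following consequence of Young's inequality:
\begin{equation}\label{young}
\Q(z)\geq\kappa|z|^2\quad\Longrightarrow\quad \Q(z+r)\geq\tfrac\kappa2|z+r|^2-C(\kappa)|r|^2 .
\end{equation}

\begin{prop}\label{prop.cor}
Assume \eqref{A1} and \eqref{A2}. For each $p\in\R^d$ there is a unique $Y_p=(P_p,\Xi_p,G_p)\in\mathcal L$ with $Y_p=z(P_p)$ and $\av{P_p}=p$. Moreover,
\begin{equation}\label{lip}
\|Y_p-Y_q\|\lesssim|p-q|,\qquad\|Y_p\|\lesssim M_0+|p|,
\end{equation}
and $\ol a(p):=\av{\Xi_p}$ is strongly monotone and Lipschitz continuous, with constants that depend only on $\kappa$.
\end{prop}

\begin{proof}
Let $\Lambda=1/\kappa$. Given $(F,G)\in\LL$, we first look for $P$ with mean zero such that $(P,\Lambda P-F,G)\in\mathcal L$. By Lemma~\ref{lem.en}, any solution satisfies $2\Lambda\|P\|^2=2\av{F\cdot P}+\|G\|^2$, and so
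\begin{equation}\label{linbd}
\Lambda\|P\|^2\leq\Lambda^{-1}\|F\|^2+\|G\|^2 .
\end{equation}
Thus solutions are unique, and the data for which one exists form a closed subspace. This subspace contains the kernel of the bounded self-adjoint operator $\Delta e^\Delta$, because $P=0$ works for data independent of $x$. It also contains the range of that operator. Indeed, $D^j\Delta e^{(1+\Lambda s)\Delta}$ has norm $\lesssim(1+s)^{-1-j/2}$, so for such data the formula
\[
P(t)=D\int_{-\infty}^te^{\Lambda(t-s)\Delta}\big(G(s)\cdot dB_s-\div F(s)\,ds\big)
\]
converges in $\LL$ and defines a solution. Therefore the linear problem is solvable for all data.

For $P\in\LL$, let $\mathcal TP$ be $p$ plus the solution with data $F=\Lambda P-a(P)$ and $G=\sigma(P)$. The fixed points of $\mathcal T$ are exactly the fields $P_p$ that we seek. If $\hat z=(\hat P,\hat a,\hat\sigma)=z(P)-z(P')$, then \eqref{A2} gives
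\[
\Lambda^{-1}|\Lambda\hat P-\hat a|^2+|\hat\sigma|^2=\Lambda|\hat P|^2-\Q(\hat z)+\kappa|\hat a|^2\leq(\Lambda-\kappa)|\hat P|^2 .
\]
By \eqref{linbd}, $\mathcal T$ is a strict contraction.

Next, Lemma~\ref{lem.en} and \eqref{A2} give
\[
2(\ol a(p)-\ol a(q))\cdot(p-q)\geq\kappa\|Y_p-Y_q\|^2\geq\kappa\big(|p-q|^2+|\ol a(p)-\ol a(q)|^2\big).
\]
This implies the claims on $\ol a$ and the first bound in \eqref{lip}. By \eqref{young}, $0=\av{\Q(Y_0)}\geq\frac\kappa2\|Y_0\|^2-CM_0^2$, which yields the second.
\end{proof}

\section{Homogenization}\label{sec.hom}

Write $\mathcal E_\ell(p)=\mathcal E_\ell(Y_p)$. By \eqref{defE} and \eqref{lip}, this function is Lipschitz continuous in $p$, uniformly in $\ell$. The following estimate needs no mixing.

\begin{prop}\label{prop.err}
Assume \eqref{A1} and \eqref{A2}. If $u_0\in H^1(\R^d)$ and $1\leq\ell\leq1/\ep$, then
\[
\sup_{t\leq T}\E\|u^\ep(t)-\ol u(t)\|_\rho^2\lesssim(\ep\ell)^2\big(M_0^2+\|Du_0\|_2^2\big)+\int_0^{T+3}\!\!\int_{\R^d}\mathcal E_\ell(D\ol u)^2\rho .
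\]
\end{prop}

\begin{proof}
Put $\delta=\ep\ell$, and denote the right-hand side by $\mathcal S$.

\emph{The slopes.} The energy estimate for the difference of $\ol u$ and its translates, together with the Lipschitz continuity of $\ol a$, gives
\begin{equation}\label{H2}
\sup_{t\geq0}\|D\ol u(t)\|_2^2+\int_0^\infty\big(\|D^2\ol u\|_2^2+\|\partial_t\ol u\|_2^2\big)dt\lesssim\|Du_0\|_2^2 .
\end{equation}
Choose $0\leq\phi\in C_c^\infty((-1,1)^{d+1})$ whose integer translates sum to $1$. For $\alpha=(x_\alpha,t_\alpha)\in\delta\Z^d\times\delta^2\{0,1,\dots\}$ let
\[
\phi_\alpha(x,t)=\phi\Big(\frac{x-x_\alpha}\delta,\frac{t-t_\alpha}{\delta^2}\Big),\qquad C_\alpha=Q_{2\delta}(x_\alpha)\times\big((t_\alpha-\delta^2)_+,t_\alpha+\delta^2\big).
\]
Then $\sum_\alpha\phi_\alpha=1$ for $t\geq0$. Let $p_\alpha$ be the mean of $D\ol u$ over $C_\alpha$, and put $r_\alpha=\iint_{C_\alpha}|D\ol u-p_\alpha|^2$. Since $\partial_tD\ol u=D\partial_t\ol u$, the parabolic Poincar\'e inequality gives $r_\alpha\lesssim\delta^2\iint_{C_\alpha}(|D^2\ol u|^2+|\partial_t\ol u|^2)$. Write $\alpha\sim\beta$ if $C_\alpha$ and $C_\beta$ meet; their intersection then has measure at least $\delta^{d+2}$. Thus
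\begin{equation}\label{osc}
\sum_\alpha r_\alpha\lesssim\delta^2\|Du_0\|_2^2,\qquad\delta^{d+2}|p_\alpha-p_\beta|^2\lesssim r_\alpha+r_\beta\quad\text{if }\alpha\sim\beta .
\end{equation}

\emph{The expansion.} Let $\Psi_\alpha$ and $R_\alpha$ be given by Lemma~\ref{lem.pot} for $Y_\alpha=Y_{p_\alpha}$, and define
\[
v=\ol u+\ep^2\sum_\alpha\div(\phi_\alpha\Psi_\alpha^\ep).
\]
By skew-symmetry, $\partial_j(\phi_\alpha\partial_iS_{ij})=-\partial_j(S_{ij}\partial_i\phi_\alpha)$. Hence \eqref{pot} shows that $v$ has, with respect to $B^\ep$, the triple
\[
Z_v=(D\ol u,\ol a(D\ol u),0)+\sum_\alpha\phi_\alpha\,(Y_\alpha-\ol Y_\alpha-R_\alpha)^\ep+\sum_\alpha\mathcal B(\phi_\alpha,Y_\alpha).
\]
Here $\mathcal B(\zeta,Y)$ is the bilinear expression whose three components are
\[
\ep D\zeta\,(\div\Psi)^\ep+\ep\,\partial_j\zeta\,(D\Psi_j)^\ep+\ep^2D^2\zeta\,\Psi^\ep,\qquad
\big(\ep^2\partial_t\zeta\,\Psi_j^\ep-\ep\,\partial_i\zeta\,S_{ij}^\ep\big)_j,\qquad
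\ep\,\partial_j\zeta\,\gamma_j^\ep .
\]
Since $\mathcal B(1,Y_\beta)=0$, we have on $C_\beta$
\[
Z_v-Y_\beta^\ep=\sum_{\alpha\sim\beta}\phi_\alpha\Big[(D\ol u,\ol a(D\ol u),0)-\ol Y_\alpha+(Y_\alpha-Y_\beta-R_\alpha)^\ep\Big]+\sum_{\alpha\sim\beta}\mathcal B(\phi_\alpha,Y_\alpha-Y_\beta).
\]
As $\delta\geq\ep$, every $\psi\in\LL$ satisfies $\E\iint_{C_\beta}|\psi^\ep|^2\lesssim\delta^{d+2}\|\psi\|^2$. By \eqref{potbd} and $\delta=\ep\ell$, it follows that $\E\iint_{C_\beta}|\mathcal B(\phi_\alpha,Y)|^2\lesssim\delta^{d+2}\|Y\|^2$. With \eqref{lip} and \eqref{osc} we obtain
\begin{align*}
\E\iint_{C_\beta}|Z_v-Y_\beta^\ep|^2&\lesssim\sum_{\alpha\sim\beta}\Big(r_\alpha+\delta^{d+2}|p_\alpha-p_\beta|^2+\delta^{d+2}\mathcal E_\ell(p_\alpha)^2\Big)\\
&\lesssim\sum_{\alpha\sim\beta}\Big(r_\alpha+\iint_{C_\alpha}\mathcal E_\ell(D\ol u)^2\Big).
\end{align*}
Now $Y_\beta^\ep=z^\ep(P_\beta^\ep)$ and $z^\ep$ is Lipschitz continuous, so $|Z_v-z^\ep(Dv)|\lesssim|Z_v-Y_\beta^\ep|$. The weight $\rho$ is at most $1$ and has comparable values on neighboring cells. Summing over $\beta$ gives
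\begin{equation}\label{resid}
\E\int_0^T\!\!\int_{\R^d}|Z_v-z^\ep(Dv)|^2\rho\lesssim\mathcal S .
\end{equation}

\emph{Conclusion.} By \eqref{potbd}, \eqref{lip} and \eqref{H2}, for almost every $t\geq0$,
\begin{equation}\label{slice}
\E\|v(t)-\ol u(t)\|_\rho^2\lesssim\delta^2\sum_{|t_\alpha-t|<\delta^2}\delta^d\rho(x_\alpha)\big(M_0^2+|p_\alpha|^2\big)\lesssim\mathcal S .
\end{equation}
The sum defining $v-\ol u$ has a triple on the whole time axis, so it is continuous in $L^2_\rho$ by Lemma~\ref{lem.ito}. By Fatou's lemma, \eqref{slice} holds for every $t\geq0$.

The function $u^\ep-v$ has triple $Z=z^\ep(Du^\ep)-Z_v$. By \eqref{A2} and \eqref{young},
\[
\Q(Z)\geq\tfrac\kappa2|Z|^2-C|Z_v-z^\ep(Dv)|^2 .
\]
Then \eqref{stab} with $\varphi=\rho^{1/2}$, together with \eqref{resid} and \eqref{slice} at $t=0$, gives $\sup_{t\leq T}\E\|u^\ep-v\|_\rho^2\lesssim\mathcal S$. A second use of \eqref{slice} ends the proof.
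\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.hom}]
If $u_0\in H^1$, let $\ep\to0$ and then $\ell\to\infty$ in Proposition~\ref{prop.err}. The integral tends to $0$ by \eqref{Eto0} and dominated convergence, since $\mathcal E_\ell(p)\lesssim M_0+|p|$. By \eqref{stab}, both $u^\ep$ and $\ol u$ depend Lipschitz continuously on $u_0\in L^2$, uniformly in $\ep$. The general case follows by density.
\end{proof}

\section{The decorrelation estimates and the rate}\label{sec.dec}

\subsection{The decay of a localized perturbation}

\begin{lem}\label{lem.nash}
Let $w$ have triple $Z$ for $t\geq0$, with $\Q(Z)\geq\kappa|Z|^2$. Assume that $w(0)$ is deterministic and that $M=\|e^{|x|}w(0)\|_2<\infty$. Then, for $s\geq1$,
\[
\E\|Z\|_{L^2(\R^d\times(s,2s))}\lesssim Ms^{-d/4},\qquad\E\|Z\|_{L^1(\R^d\times(s,2s))}\lesssim Ms^{1/2}.
\]
\end{lem}

\begin{proof}
By \eqref{stab}, $e^{|x|}w$ and $e^{|x|}Z$ are square integrable on bounded time intervals. This justifies all the weights used below. Taking $\Phi(r)=(r^2+\iota^2)^{1/2}-\iota$ in \eqref{chain} and letting $\iota\to0$, we find
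\begin{equation}\label{mass}
\E\|w(t)\|_1\leq\|w(0)\|_1\lesssim M .
\end{equation}

Next apply It\^o's formula to $(\iota+\|w\varphi\|_2^2)^{1/2}$, using \eqref{ito} and Young's inequality. The second order term is nonpositive by concavity. Letting $\iota\to0$ gives, for $t_0<t_1$,
\begin{equation}\label{root}
\E\|w(t_1)\varphi\|_2+\frac\kappa4\,\E\int_{t_0}^{t_1}\frac{\|Z\varphi\|_2^2}{\|w\varphi\|_2}\,dt\leq\E\|w(t_0)\varphi\|_2+C\,\E\int_{t_0}^{t_1}\frac{\|wD\varphi\|_2^2}{\|w\varphi\|_2}\,dt,
\end{equation}
where the quotients are set to $0$ when $w(t)=0$.

Let $y(t)=\E\|w(t)\|_2$. H\"older's inequality, Nash's inequality $\|w\|_2^{2+4/d}\lesssim\|Dw\|_2^2\|w\|_1^{4/d}$ and \eqref{mass} give
\[
y^{1+4/d}\leq\E\bigg[\frac{\|w\|_2^{1+4/d}}{\|w\|_1^{4/d}}\bigg]\big(\E\|w\|_1\big)^{4/d}\lesssim M^{4/d}\,\E\frac{\|Dw\|_2^2}{\|w\|_2}.
\]
By \eqref{root} with $\varphi=1$, the function $y$ is nonincreasing and $y'\leq-cM^{-4/d}y^{1+4/d}$ almost everywhere. Hence
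\begin{equation}\label{decay}
y(t)\lesssim Mt^{-d/4}.
\end{equation}

We now control the spreading of $w$. Take $m=d+1$ and $\varphi=(1+|x|^2)^{m/2}$, and let $\ol y(s)=\sup_{t\leq s}\E\|w(t)\varphi\|_2$. H\"older's inequality in $x$ gives $\|wD\varphi\|_2^2\lesssim\|w\varphi\|_2^{2-2/m}\|w\|_2^{2/m}$. Then \eqref{root}, H\"older's inequality in $\omega$ and \eqref{decay} yield
\[
\ol y(s)\lesssim M+\ol y(s)^{1-2/m}\int_0^sy^{2/m}dt\lesssim M+\ol y(s)^{1-2/m}M^{2/m}s^{1-d/(2m)} .
\]
Therefore $\ol y(s)\lesssim Ms^{m/2-d/4}$ for $s\geq1$.

It follows that $\varphi_s=1+s^{-m/2}\varphi$ satisfies $\E\|w(s)\varphi_s\|_2\lesssim Ms^{-d/4}$. Also $|D\varphi_s|\lesssim s^{-1/2}\varphi_s$. We apply \eqref{stab} on $(s,2s)$, conditionally on the past at time $s$, and then Jensen's inequality, to get
\[
\E\Big[\Big(\int_s^{2s}\|Z\varphi_s\|_2^2\,dt\Big)^{1/2}\Big]\lesssim\E\|w(s)\varphi_s\|_2\lesssim Ms^{-d/4}.
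\]
The first claim follows because $\varphi_s\geq1$. The second follows from the Cauchy--Schwarz inequality, because $\|1/\varphi_s\|_2\lesssim s^{d/4}$.
\end{proof}

\subsection{The averages of the corrector}

\begin{prop}\label{prop.clt}
Assume \eqref{A1}--\eqref{A3}. Then $\mathcal E_\ell(p)\lesssim\ell^{-d/2}(M_0+|p|)$ for all $\ell\geq1$ and $p\in\R^d$.
\end{prop}

\begin{proof}
Write $Y=Y_p=(P,\Xi,G)$. By \eqref{lip} it suffices to prove that $\mathcal E_\ell(Y)\lesssim\ell^{-d/2}\|Y\|$.

Since $G_k$ is supported in $\{|x-k|\leq R_0\}$, the Cauchy--Schwarz inequality gives
\[
|e^{\ell^2\Delta/2}G_k|^2\lesssim\mathsf p(\cdot,\ell^2/2)^2*|G_k|^2 .
\]
Summing over $k$, we obtain $\|e^{\ell^2\Delta/2}G\|^2\lesssim\ell^{-d}\|G\|^2$.

Let $F=\mathsf{MK}(P,\Xi)=\mathcal K*(P,\Xi)$, where $\mathcal K(x,t)=\ell^{-2}{\bf 1}_{(0,\ell^2)}(t)\mathsf p(x,\ell^2)$. The function $\E(P,\Xi)$ is periodic in $x$ and independent of $t$, so $\|\E F-\av F\|\leq e^{-4\pi^2\ell^2}\|Y\|$. It remains to estimate $\|F-\E F\|$.

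\emph{Resampling.} Let $\zeta_{k,j}$ consist of $\eta_{k,j}$ and the increments of $B^k$ on $[j,j+1]$. These variables are independent. By the choice of the filtration, $Y$ is a function of them. Let $F^{k,j}$ be obtained from $F$ by replacing $\zeta_{k,j}$ with an independent copy $\zeta_{k,j}'$.

Recall the Efron--Stein inequality \cite[Theorem 3.1]{BLM}: the variance of a function of independent variables is at most half the sum of the mean square changes caused by resampling one variable. It extends to countable families by martingale convergence. Let $\mathcal G_j=\sigma(\zeta_{k,i}:k\in\Z^d,\ i\leq j)$. We decompose the variance along the martingale $\E[F|\mathcal G_j]$, and apply the inequality to each increment conditionally on $\mathcal G_{j-1}$. This gives
\[
\operatorname{Var}F(x,t)\leq\sum_{k,j}\E\big|\E[(F-F^{k,j})(x,t)\,|\,\mathcal G_j,\zeta_{k,j}']\big|^2 .
\]
We integrate over $Q_1\times(0,1)$ and use stationarity to move each cell $(k,j)$ to $(0,0)$. By Jensen's inequality we may then enlarge the conditioning to the $\sigma$-field $\mathcal H$ generated by all the $\eta_{k,j}$, by $\zeta'_{0,0}$, and by the increments of $B$ before time $R_0$. Therefore
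\begin{equation}\label{ES}
\|F-\E F\|^2\leq\E\Big[\Big(\E\big[\|F-F^{0,0}\|_{L^2(\R^{d+1})}\,\big|\,\mathcal H\big]\Big)^2\Big].
\end{equation}

\emph{The response to one cell.} Let $Y'=(P',\Xi',G')$ and $B'$ be the corrector and the noise after resampling $\zeta_{0,0}$. We work in the filtration generated by the two environments and the past of $B$ and $B'$. Since $Y$ is adapted to $(\mathcal F_t)$, we have $Y=Y'$ for $t<-R_0$. Define the distribution
\[
w(t)=\int_{-R_0}^t\div(\Xi-\Xi')\,ds+\int_{-R_0}^t(G\cdot dB-G'\cdot dB').
\]
By \eqref{L}, $Dw=P-P'$. On bounded time intervals, smooth local averages of $w$ have second moments that are bounded uniformly in $x$. By Poincar\'e's inequality, $w$ is thus square integrable against the weights $e^{-c|x|}$. So $w$ has a triple $Z=(P-P',\Xi-\Xi',g)$, with respect to $B$ and one additional Brownian motion.

Let $\mathcal D=\{|x|\leq R_0,\ |t|\leq R_0\}$. By \eqref{A3}, outside $\mathcal D$ the two sets of coefficients agree and $g=G-G'$. Inside $\mathcal D$ we have $|Z|\lesssim|Y|+|Y'|$. Hence
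\[
\Q(Z)\geq\kappa|Z|^2-C{\bf 1}_{\mathcal D}\big(|Y|^2+|Y'|^2\big).
\]
Put $M=\|e^{|x|}w(R_0)\|_2$ and $M'=\|Z\|_{L^1(\R^d\times(-R_0,R_0+1))}$. Then \eqref{stab} with $\varphi=e^{|x|}$ gives
\begin{equation}\label{MM}
\E M^2+\E M'^2\lesssim\|Y\|^2 .
\end{equation}

After freezing the variables that generate $\mathcal H$, Lemma~\ref{lem.nash} applies to $w(R_0+\cdot)$. Moreover $|F-F^{0,0}|\leq\mathcal K*|Z|$, with $\|\mathcal K\|_{L^1}=1$ and $\|\mathcal K\|_{L^2}\lesssim\ell^{-1-d/2}$. Split $(R_0+1,\infty)$ into the intervals $R_0+(s,2s)$, $s=1,2,4,\dots$. In Young's convolution inequality we use the $L^1$ norm of $Z$ if $s\leq\ell^2$, and its $L^2$ norm otherwise. We obtain
\begin{align*}
\E\big[\|F-F^{0,0}\|_{L^2(\R^{d+1})}\,\big|\,\mathcal H\big]
&\lesssim\ell^{-1-d/2}\Big(\E[M'|\mathcal H]+M\sum_{s\leq\ell^2}s^{1/2}\Big)+M\sum_{s>\ell^2}s^{-d/4}\\
&\lesssim\ell^{-d/2}\big(\E[M'|\mathcal H]+M\big).
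\end{align*}
Together with \eqref{ES} and \eqref{MM}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rate}]
By Propositions~\ref{prop.err} and \ref{prop.clt} and by \eqref{H2}, the mean square error is $\lesssim(\ep^2\ell^2+\ell^{-d})(M_0^2+\|Du_0\|_2^2)$. Take $\ell=\ep^{-2/(d+2)}$.
\end{proof}

\section{The optimality of the exponent}\label{sec.opt}

Let $d\geq2$. To avoid computing $\ol a$, we observe one medium at two values of $\ep$ and show that the two mean profiles differ.

\subsection{The medium}
We use parameters $\ell\geq1$, $\nu\in(0,1/2]$ and $\lambda>0$, and set
\begin{equation}\label{scales}
\delta=\ell^{-d/2},\qquad h=\lambda\delta,\qquad\ep=h/\ell,\qquad\text{so that}\quad\delta=(\ep/\lambda)^{\frac d{d+2}} .
\end{equation}
Let $(\mathcal N_k)_{k\in\Z^d}$ be independent Poisson processes on $\R$ of intensity $\ell^{-d-2}$. Take $n=1$, $b(r)=e_1\sin r+e_2\cos r$, and
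\[
a(p)=p+\nu\delta\,b(p_1/\delta),\qquad\sigma_k(x,t)=\ell^{\frac{d+2}2}\,{\bf 1}_{Q_1(k)}(x)\,\big(\#\,\mathcal N_k\cap(t-1,t]\big)^{1/2}.
\]
This medium does not depend on $\lambda$. We have $\|\sigma\|=1$, and \eqref{A1}--\eqref{A3} hold with the constants in Theorem~\ref{thm.opt}.

Fix $u_0\in C_c^\infty$ with $\partial_1u_0=|x|^2/2$ for $|x|\leq2$. Put $u^0=e^{t\Delta}u_0$ and $f=\partial_1u^0$. For $t>0$ the map $Df$ is real analytic and not constant, so its level sets are negligible. Where $Df\neq0$, define
\[
{\bf v}=\frac{\partial_1f}{|Df|^2}\,(-\partial_2f\,e_1+\partial_1f\,e_2).
\]
At $t=0$ and near $x=e_2$ we have $Df=x$ and $\div{\bf v}=-x_2/|x|^2\neq0$. By continuity, we can fix $\psi\in C_c^\infty(\R^d\times(0,T))$ such that
\begin{equation}\label{psi}
\iint{\bf v}\cdot D\psi\neq0 .
\end{equation}

Let $V^\ep$ solve $dV^\ep=\Delta V^\ep dt+\sigma^\ep\cdot dB^\ep$ with $V^\ep(0)=0$. Write $u^\ep=u^0+V^\ep+\delta w$ and $\Theta=(f+\partial_1V^\ep)/\delta$. Then
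\[
\partial_tw-\Delta w=\nu\div b(\Theta+\partial_1w),\qquad w(0)=0 .
\]
Let $\mathcal X=L^2(\R^d\times(0,T);\rho\,dxdt)$. For a vector field $F$ define $\mathcal RF=\partial_1U$, where $\partial_tU-\Delta U=\div F$ and $U(0)=0$. The operator $\mathcal R$ is bounded on $\mathcal X$ by the energy estimate. Since $b$ and $b'$ are bounded, we have, almost surely,
\[
\|\partial_1w\|_{\mathcal X}\lesssim\nu,\qquad\|\partial_1w-\nu\mathcal Rb(\Theta)\|_{\mathcal X}\lesssim\nu^2 .
\]
We test the equation of $w$ with $\psi$, and use $\E V^\ep=0$ and Taylor's formula. This gives
\begin{equation}\label{expand}
\delta^{-1}\iint(\E u^\ep-u^0)(\partial_t\psi+\Delta\psi)=\nu\,\E\iint b(\Theta+\partial_1w)\cdot D\psi=\nu I_1+\nu^2I_2+O(\nu^3),
\end{equation}
where the remainder is uniform in $\ell$ and $\lambda$, and
\[
I_1=\E\iint b(\Theta)\cdot D\psi,\qquad I_2=\E\iint\big(\mathcal Rb(\Theta)\big)\,b'(\Theta)\cdot D\psi .
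\]
These two numbers do not depend on $\nu$. We now compute their limits as $\ell\to\infty$ with $\lambda$ fixed.

\subsection{The limit of the noise}
Let $(y_m,s_m)_m$ be a Poisson process of intensity $1$ on $\R^{d+1}$, marked with independent Brownian motions $\beta_m$. Set
\[
X(y,s)=\sum_m\beta_m(1)\,\partial_1\mathsf p(y-y_m,s-s_m).
\]
The kernel $\partial_1\mathsf p$ is square integrable outside any neighborhood of the origin, so the series converges almost surely at each point. The field $X$ is continuous in probability, and its law is invariant under all translations. Thus it has a spectral representation
\[
e^{iX(y,s)}=\int_{\R^{d+1}}e^{i(k\cdot y+\vartheta s)}\,\mathcal M(dk,d\vartheta),
\]
where $\mathcal M$ is an orthogonal random measure whose control measure $\mu$ is a probability. Given the points, $X(0,1)-X(0,0)$ is a nondegenerate Gaussian variable. Hence $e^{iX}$ is not constant in $(y,s)$, and
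\begin{equation}\label{mu}
\mu(\{0\})<1 .
\end{equation}

\begin{lem}\label{lem.X}
There is a coupling of $V^\ep$ and $X$ such that, as $\ell\to\infty$ with $\lambda$ fixed,
\[
\E\big\|e^{i\partial_1V^\ep/\delta}-e^{iX(x/h,t/h^2)}\big\|_{\mathcal X}^2\to0 .
\]
\end{lem}

\begin{proof}
Let $k_m$ be the lattice point nearest to $\ell y_m$, and let $\beta_m$ be constant outside $[0,1]$. Given the Poisson points, the noises
\[
\sum_k\sigma_k\,dB^k_t\qquad\text{and}\qquad\ell^{\frac{d+2}2}\sum_m{\bf 1}_{Q_1(k_m)}(x)\,d\beta_m(t-\ell^2s_m)
\]
are Gaussian with the same covariance. We may therefore build $V^\ep$ from the second one.

In Duhamel's formula for $\partial_1V^\ep(x,t)/\delta$, replace the initial time by $-\infty$. The mean square of the change is at most
\[
\delta^{-2}\int_{t/\ep^2}^\infty\|\partial_1\mathsf p(\cdot,r)\|_2^2\,dr\lesssim(h^2/t)^{d/2},
\]
which tends to $0$ for each $t>0$. By the scaling of $\mathsf p$ and \eqref{scales}, the new expression equals $X_\ell(x/h,t/h^2)$, where
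\[
X_\ell(y,s)=\sum_m\int_0^1\!\int_{Q_1(k_m)}\partial_1\mathsf p\Big(y-\frac{x'}\ell,\,s-s_m-\frac r{\ell^2}\Big)dx'\,d\beta_m(r).
\]

Fix $(y,s)$ and $\iota>0$. With probability $1-O(\iota^{d+1})$, no Poisson point lies within distance $\iota$ of $(y,s)$. The contribution of the remaining points to $X_\ell(y,s)-X(y,s)$ has mean square at most
\[
\int_{\{\zeta\in\R^{d+1}:\,|\zeta|\geq\iota\}}\ \sup_{|\zeta'-\zeta|\leq C/\ell}|\partial_1\mathsf p(\zeta')-\partial_1\mathsf p(\zeta)|^2\,d\zeta,
\]
and this tends to $0$ by dominated convergence. Hence $X_\ell-X\to0$ in probability, uniformly in $(y,s)$. The lemma follows because the exponentials are bounded.
\end{proof}

\subsection{The oscillatory integrals}
Put ${\bf e}=e_2-ie_1$, so that
\[
b(r)=\Re({\bf e}\,e^{ir}),\qquad b'(r)\cdot D\psi=\Re\big((\partial_1\psi+i\partial_2\psi)e^{ir}\big).
\]
For $(q,\vartheta)\neq0$ let
\[
\mathfrak m(q,\vartheta)=-\frac{q_1(q_2-iq_1)}{i\vartheta+|q|^2}.
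\]
Then $|\mathfrak m|\leq1$ and $\mathfrak m(\lambda q,\lambda^2\vartheta)=\mathfrak m(q,\vartheta)$.

\begin{lem}\label{lem.osc}
As $\ell\to\infty$ with $\lambda$ fixed, $I_1\to0$ and
\[
I_2\to L(\lambda):=\frac12\Re\iint(\partial_1\psi-i\partial_2\psi)\int\mathfrak m(k+\lambda Df,\vartheta)\,\mu(dk,d\vartheta)\,dxdt .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem.X} and the boundedness of $\mathcal R$, we may take $\Theta=f/\delta+X(x/h,t/h^2)$. Fix $(k,\vartheta)$, and put $q=k+\lambda Df$ and $E_h=\exp i\big((\lambda f+k\cdot x)/h+\vartheta t/h^2\big)$. We claim that
\begin{equation}\label{wkb}
\mathcal R({\bf e}E_h)-\mathfrak m(q,\vartheta)E_h\to0\quad\text{in }\mathcal X\text{ as }h\to0 .
\end{equation}

The set of points of $\R^d\times(0,T)$ where $(q,\vartheta)\neq0$ is open and has full measure. Let $\chi$ be smooth and compactly supported in it, and set
\[
U_h=h\,\frac{i\,q\cdot{\bf e}}{i\vartheta+|q|^2}\,\chi E_h .
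\]
Then $\partial_1U_h=\mathfrak m(q,\vartheta)\chi E_h+O(h)$. In $(\partial_t-\Delta)U_h-\div({\bf e}\chi E_h)$ the terms of order $1/h$ cancel. What remains is $(c_0+hc_1)E_h$, with $c_0$ and $c_1$ smooth, independent of $h$, and supported in the support of $\chi$. This tends to $0$ weakly in $L^2$ by nonstationary phase. The map from a source to the gradient of the solution of the heat equation is compact from $L^2(\R^d\times(0,T))$ to $\mathcal X$. Hence \eqref{wkb} holds with $\chi E_h$ in place of $E_h$. Letting $\chi\to1$ in $\mathcal X$ proves the claim.

We integrate \eqref{wkb} against $\mathcal M$. By the isometry and dominated convergence,
\[
\mathcal R({\bf e}\,e^{i\Theta})-\int\mathfrak m(k+\lambda Df,\vartheta)\,E_h\,d\mathcal M\to0\quad\text{in }L^2(\Omega;\mathcal X).
\]
It follows that, in $\mathcal X$,
\begin{align*}
\E\big[e^{-i\Theta}\mathcal R({\bf e}\,e^{i\Theta})\big]&=\int\mathfrak m(k+\lambda Df,\vartheta)\,d\mu+o(1),\\
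\E\big[e^{i\Theta}\mathcal R({\bf e}\,e^{i\Theta})\big]&=e^{2if/\delta}c(x,t)+o(1),
\end{align*}
where $c$ is bounded and, by the stationarity of $X$, independent of $h$. Also $\E e^{i\Theta}$ is a constant multiple of $e^{if/\delta}$. Since $Df\neq0$ almost everywhere, $e^{if/\delta}$ and $e^{2if/\delta}$ tend weakly to $0$. The lemma now follows from the identity $2\Re\zeta\,\Re\zeta'=\Re(\zeta\ol{\zeta'}+\zeta\zeta')$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm.opt}}
By homogeneity and dominated convergence, the inner integral in $L(\lambda)$ tends almost everywhere to $\mathfrak m(Df,0)$ as $\lambda\to\infty$. As $\lambda\to0$ it tends to
\[
\mu(\{0\})\,\mathfrak m(Df,0)+\int_{\R^{d+1}\setminus\{0\}}\mathfrak m\,d\mu .
\]
The last term is a constant, so it integrates to zero against the derivatives of $\psi$. By \eqref{psi} and \eqref{mu},
\[
c_*:=|L(\infty)-L(0+)|=\frac{1-\mu(\{0\})}2\,\Big|\iint{\bf v}\cdot D\psi\Big|>0 .
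\]

Fix $\nu$ so small that the remainder in \eqref{expand} is at most $c_*\nu^2/8$. Fix $\lambda$ so large that $|L(\lambda)-L(\lambda')|>3c_*/4$ for all small $\lambda'$. Let $\ep$ and $\ep'$ correspond to $\lambda$ and $\lambda'$ in \eqref{scales}, with the same $\ell$ and thus the same medium. We subtract the two instances of \eqref{expand} and use Lemma~\ref{lem.osc}. For all large $\ell$ we get
\begin{equation}\label{gap}
\sup_{t\leq T}\|\E u^\ep(t)-\E u^{\ep'}(t)\|_\rho\geq c'\delta,
\end{equation}
where $c'>0$ does not depend on $\lambda'$.

On the other hand, Theorem~\ref{thm.rate} gives $\sup_{t\leq T}\|\E u^{\ep'}(t)-\ol u(t)\|_\rho\leq C(\lambda')^{d/(d+2)}\delta$, with $C$ independent of $\ell$. We fix $\lambda'$ so small that this is at most $c'\delta/2$. Then, for all large $\ell$,
\[
\sup_{t\leq T}\|\E u^\ep(t)-\ol u(t)\|_\rho\geq\frac{c'}2\,(\ep/\lambda)^{\frac d{d+2}} .
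\]
Every small $\ep$ arises from some real $\ell$, so the proof is complete. \qed

\smallskip

Higher moments of the coefficients would not restore the rate $O(\ep)$. Remove the factor $\ell^{(d+2)/2}$ from $\sigma$, so that $|\sigma|$ has Gaussian tails uniformly in $\ell$, and take $\delta=\ell^{-d-1}$. The field $X_\ell$ is unchanged, and so is the proof of \eqref{gap}. One of the two errors, at $\ep$ or at $\ep'$, is then at least of order $\delta=(\ep/\lambda)^{(d+1)/(d+2)}$.

\appendix
\section{Energy estimates}

\begin{lem}\label{lem.ito}
Let $w$ have triple $Z=(Dw,\xi,g)$ on $[t_0,t_1]$.

{\rm(i)} Let $\varphi$ be locally Lipschitz continuous, with $w(t_0)\varphi$, $w\varphi$, $wD\varphi$ and $Z\varphi$ square integrable. Then $w\varphi$ has a version that is continuous in $L^2(\R^d)$ and, for some martingale $N$,
\begin{equation}\label{ito}
d\|w\varphi\|_2^2=-\int_{\R^d}\big(\Q(Z)\varphi^2+4w\varphi\,\xi\cdot D\varphi\big)dx\,dt+dN .
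\end{equation}

{\rm(ii)} Let $w(t_0)$, $w$ and $Z$ be square integrable without weight. Let $\Phi\in C^2(\R)$, with $\Phi(0)=\Phi'(0)=0$ and $\Phi''$ bounded. Then
\begin{equation}\label{chain}
\E\int_{\R^d}\Phi(w(t_1))=\E\int_{\R^d}\Phi(w(t_0))-\frac12\,\E\int_{t_0}^{t_1}\!\!\int_{\R^d}\Phi''(w)\Q(Z).
\end{equation}

{\rm(iii)} Suppose that $\Q(Z)\geq\frac\kappa2|Z|^2-F$ with $F\geq0$, and that $\varphi>0$ satisfies $|D\varphi|\leq L\varphi$ for some $L>0$. Then, with $C=C(\kappa)$,
\begin{equation}\label{stab}
\sup_{[t_0,t_1]}\E\|w\varphi\|_2^2+\E\int_{t_0}^{t_1}\|Z\varphi\|_2^2\leq Ce^{CL^2(t_1-t_0)}\,\E\Big[\|w(t_0)\varphi\|_2^2+\int_{t_0}^{t_1}\!\!\int_{\R^d}F\varphi^2\Big].
\end{equation}
\end{lem}

\begin{proof}
We have $d(w\varphi)=(\div(\varphi\xi)-\xi\cdot D\varphi)dt+\varphi g\cdot dB$. Part (i) is It\^o's formula for the square of the norm in $H^1\subset L^2\subset H^{-1}$, applied to this process; see \cite{KR} or \cite[Theorem 4.2.5]{LR}.

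For (ii), mollify $w$ in $x$, apply the scalar It\^o formula at each point, take expectations, and integrate by parts in $x$. The mollified functions converge in $L^2$, and $\Phi''$ is bounded and continuous, so the identity passes to the limit.

For (iii), use \eqref{ito} with the weight $\varphi_j=\min(\varphi,je^{-L|x|})$, which satisfies $|D\varphi_j|\leq L\varphi_j$. Young's and Gronwall's inequalities give \eqref{stab} for $\varphi_j$. Then let $j\to\infty$.
\end{proof}

\end{document}
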